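# Succinct Encodings with Optimal Query Time for Range Selection, Top-k and Mergeable Range Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Given an array of length $n$ and a parameter $k$, a *range selection query* asks for the position of the $q$-th largest value in a range, where $q\le k$. A *range top-$k$ query* asks for the positions of the $q$ largest values. Gawrychowski and Nicholson [ICALP-2015] determined the space needed to answer these queries without the array, and asked whether this space is compatible with optimal query time. The question was open even for $k=2$.

We give encodings of optimal size, up to lower-order terms, for every $k$. One supports selection in $O(1+\log k/\log\log n)$ time, which is optimal as a function of $k$. Another reports the $q$ largest values in sorted order in $O(q)$ time.

Our method does not need to know the optimal size. We show that any two *mergeable* range queries with $o(n^2)$ distinct answers can be supported together in constant time, within $o(n)$ bits of their joint information-theoretic lower bound. This extends the simultaneous encodings of range minima and maxima [Jo, Kim, Sadakane and Satti, 2026] to a general class of queries. The method also represents Baxter permutations in $3n+o(n)$ bits with constant-time access to the permutation and its inverse.

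## 1 Introduction

Let $A[1,\dots,n]$ be an array over a total order, with ties broken by position, and let $k$ be fixed at construction time. For a range $[i,j]$ and a rank $q\le\min(k,j-i+1)$, we study two queries:

1. $\mathsf{Sel}(i,j,q)$, the *range selection query*, returns the position of the $q$-th largest value in $A[i,\dots,j]$.
2. $\mathsf{Top}(i,j,q)$, the *range top-$k$ query*, returns the list $\mathsf{Sel}(i,j,1),\dots,\mathsf{Sel}(i,j,q)$.

We also study a general class of queries. Fix a set $U$, a constant $k$ and a finite set of labels. A *range query* $f$ assigns to every nonempty array over $U$ an *answer*, consisting of a label and a nonempty list of at most $k$ positions of that array.

For a nonempty set $S$ of positions of $A$, let $A|S$ be the subsequence on $S$. Let $f(S)$ be the answer for $A|S$, with its positions read as positions of $A$, and let $W(S)$ be the set of these positions. We put $W(\emptyset)=\emptyset$, and write $f[i,j]$ and $W[i,j]$ when $S=[i,j]$. We call $f$

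1. *mergeable* if $f(S\cup T)=f(W(S)\cup T)$ for every array and all sets of positions $S\ne\emptyset$ and $T$;
2. *sparse* if the ranges of an array of length $n$ have $o(n^2)$ distinct answers in the worst case.

The following queries are sparse and mergeable:

- the $k$ largest values, or the $k$ smallest;
- the first two occurrences of the minimum;
- for positive reals, those of the $k$ largest values that are at least half the maximum.

The label may record any property of the reported values, such as which of them are equal or whether their sum exceeds a fixed bound.

Every $f$ has two *threshold queries*,
$$\mathsf{next}(x)=\min\{j>x: x\notin W[x,j]\},\qquad \mathsf{prev}(x)=\max\{i<x: x\notin W[i,x]\},$$
with default values $n+1$ and $0$. For the range maximum of a permutation, these are the next and previous larger value queries. For the $k$ largest values, they return the $k$-th next and $k$-th previous larger value.

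An *encoding* must answer queries without access to $A$. For a family $F$ of range queries, two arrays are in the same *class* if every $f\in F$ gives them the same answer on every range. Let $N_n$ be the number of classes of arrays of length $n$. Then $\log N_n$ is the *information-theoretic lower bound* (ITLB), and an encoding is *succinct* if it meets this bound up to lower-order terms. Logarithms are binary, and time is measured on a word RAM with words of $\Theta(\log n)$ bits.

### 1.1 Previous results

Fischer and Heun [13] gave a succinct encoding for range maximum queries, with $2n+o(n)$ bits and constant query time. Gawrychowski and Nicholson [18] supported minimum and maximum together on permutations in $3n+o(n)$ bits, which is optimal.

Jo, Kim, Sadakane and Satti [21] settled every combination of next/previous larger/smaller value queries, also in the presence of equal values. For the full family on general arrays they obtained an ITLB of $n\log(7+4\sqrt2)-\Theta(\log n)$ bits and a matching constant-time structure. All these results count the classes through Cartesian trees or heaps, and then design a representation that meets the count.

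Less is known once an answer involves the second largest value. Selection can be supported with $O(n)$ words in $O(1+\log q/\log\log n)$ time [8]. Any structure of $n\log^{O(1)}n$ bits for ranks up to $k$ needs $\Omega(\log k/\log\log n)$ time [22]. Grossi, Iacono, Navarro, Raman and Satti [20] achieved the optimal times for $\mathsf{Sel}$ and $\mathsf{Top}$ with $O(n\log k)$ bits. For $k=2$, Davoodi, Navarro, Raman and Satti [11] achieved constant time with $3.272n+o(n)$ bits.

Gawrychowski and Nicholson [18] showed that the ITLB is $(1-o(1))h_kn$, where
$$h_k=\log\frac{(k+1)^{k+1}}{k^k}=\log k+\Theta(1),\qquad h_2\approx2.755,\quad h_3\approx 3.245 .$$
Their optimal encoding does not support efficient queries, and their data structure takes more space and $\mathrm{poly}(k\log n)$ time. They posed optimal query time in optimal space as an open problem.

Baxter permutations are in bijection with the classes of permutations for minimum and maximum together, and need $3n-\Theta(\log n)$ bits (see [7, 18]). Chakraborty, Jo, Kim and Sadakane [7] represented a Baxter permutation $\pi$ in $3n+o(n)$ bits. Their times for $\pi(i)$ and $\pi^{-1}(j)$ are arbitrary functions in $\omega(\log n)$ and $\omega(\log^2n)$, respectively.

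### 1.2 Our results

Our first theorem addresses the problem of Gawrychowski and Nicholson. Its lower-order terms are uniform in $k$.

**Theorem 1 (Selection and top-$k$).** *For every $1\le k\le n$, there are*

1. *an encoding of $(1+o(1))h_kn$ bits that supports $\mathsf{Sel}$ in $O(1+\log k/\log\log n)$ time;*
2. *an encoding of $(1+o(1))h_kn$ bits that supports $\mathsf{Top}(i,j,q)$ in $O(q)$ time.*

*For $k\le\sqrt{\log n}$, the space is $h_kn+o(n)$ bits.*

For $k=\log^{O(1)}n$, the first encoding alone answers both queries in optimal time for every $q$. For larger $k$ the two encodings differ, and our selection time depends on $k$, whereas that of [20] depends on $q$.

The next two theorems apply without any enumeration of the classes.

**Theorem 2 (Lower bounds).** *Let $F$ consist of one or two sparse mergeable queries. There is a constant $c\ge 0$ such that*
$$cn-O(n^{2/3}\log n)\le\log N_n\le cn .$$
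*Moreover, $c_r=\max_{1\le s\le r}(\log N_s)/s$ satisfies $c_r\le c\le c_r+O(\log r/\sqrt r)$.*

**Theorem 3 (Upper bounds).** *Let $F$ consist of one or two sparse mergeable queries. There is an encoding of*
$$\log N_n+O\!\left(n(\log\log n)^{5/2}/\sqrt{\log n}\right)$$
*bits that supports the queries of $F$ and their threshold queries in constant time.*

For example, for all constants $k$ and $\ell$, the $k$ largest and the $\ell$ smallest values have a joint succinct encoding with constant query time. We know no formula for its constant $c$, but Theorem 2 allows it to be computed to any precision.

The first two occurrences of the minimum, together with the first two of the maximum, give the same classes as the full family of [21]. For that family, [21] obtains an explicit constant, a smaller redundancy and further queries about equal values.

Sparsity cannot be dropped from Theorem 2. The query that returns both ends of a range, labeled by their comparison, is mergeable and needs at least $\log n!$ bits.

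**Theorem 4 (Baxter permutations).** *A Baxter permutation $\pi$ of length $n$ can be stored in $3n+o(n)$ bits so that $\pi(i)$, $\pi^{-1}(j)$, range minimum/maximum queries and next/previous larger/smaller value queries take constant time.*

| Queries | Space (in bits) | Query time | Reference |
|---|---|---|---|
| Top-2 | $3.272n+o(n)$ | $O(1)$ | [11] |
| | $n\log\frac{27}{4}+o(n)\approx2.755n$ | $O(1)$ | Theorem 1 |
| $\mathsf{Sel}$, $\mathsf{Top}$ | $O(n\log k)$ | $O(1+\frac{\log q}{\log\log n})$, $O(q)$ | [20] |
| | $h_kn+o(n)$ | no efficient queries | [18] |
| $\mathsf{Sel}$ | $(1+o(1))h_kn$ | $O(1+\frac{\log k}{\log\log n})$ | Theorem 1 |
| $\mathsf{Top}$ | $(1+o(1))h_kn$ | $O(q)$ | Theorem 1 |
| Minimum and maximum | ITLB $+\,o(n)$ | $O(1)$ | [18, 21] |
| Any two sparse mergeable queries | ITLB $+\,o(n)$ | $O(1)$ | Theorem 3 |
| Baxter $\pi$, $\pi^{-1}$ | $3n+o(n)$ | $\omega(\log n)$, $\omega(\log^2n)$ | [7] |
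| | $3n+o(n)$ | $O(1)$ | Theorem 4 |

*Table 1. Previous and new upper bounds.*

Section 2 collects basic facts. Section 3 develops a decomposition of arrays and proves Theorem 2. Section 4 turns the decomposition into data structures, using four auxiliary lemmas proved in Appendix A.

## 2 Preliminaries

**Mergeable queries.** Mergeability is the path-independence condition of choice theory [24]. We use it through two standard consequences.

**Proposition 5.** *Let $f$ be mergeable and $\emptyset\ne S\subseteq T$.*

- **(M1)** $W(T)\cap S\subseteq W(S)$.
- **(M2)** *If $W(T)\subseteq S$, then $f(S)=f(T)$.*

*Proof.* We have $W(T)=W(W(S)\cup(T\setminus S))\subseteq W(S)\cup(T\setminus S)$, which gives (M1). For (M2), $f(T)=f(T\cup S)=f(W(T)\cup S)=f(S)$. ∎

By (M1), for $i\le x\le j$ we have $x\in W[x,j]$ iff $j<\mathsf{next}(x)$, and $x\in W[i,x]$ iff $i>\mathsf{prev}(x)$.

**Graphs.** A *string graph* is an intersection graph of curves in the plane.

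**Lemma 6 ([23]).** *The vertices of a $v$-vertex planar graph with nonnegative vertex weights can be partitioned into a separator of $O(\sqrt v)$ vertices and two sides. No edge joins the two sides, and each side has at most $2/3$ of the total weight.*

**Lemma 7 ([14]).** *For every $t$ there is a $d$ such that every $s$-vertex string graph with no $K_{t,t}$ subgraph has at most $ds$ edges.*

**The top-$k$ query.** Let $f_k$ list the positions of the $k$ largest values in decreasing order of value, or all positions if there are fewer than $k$. This query is mergeable, and it defines the same classes as $\mathsf{Sel}$ and $\mathsf{Top}$.

**Lemma 8 ([18]).** *For $F=\{f_k\}$, we have $\log N_n\le h_kn$. If $k=o(n)$, then $\log N_n\ge(1-o(1))h_kn$.*

The upper bound also holds for $n<k$, since then $N_n\le n!\le k^n$. The lower bound extends to all $k\le n$ by applying it with $\min(k,\lfloor n/\log n\rfloor)$ in place of $k$. Thus the encodings of Theorem 1 are succinct for every $k$.

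## 3 Lower bounds

### 3.1 Main ideas

The class of a concatenation determines the classes of both parts. Hence
$$N_{m+n}\ge N_mN_n. \tag{1}$$
We prove an approximate converse: the class of a long array is determined by the classes of short arrays of almost the same total length, plus a few bits.

Consecutive blocks do not suffice. If an array first decreases and then increases, comparisons between distant blocks can carry $\Omega(n)$ bits. We use *subsequences* instead.

To choose them, we draw each position as an L-shaped curve whose arms end at its two thresholds. For a sparse query, only $O(n)$ pairs of curves meet. The curves of one query fit in a half-plane, so those of two queries fit in the plane, and planar separators cut the array into subsequences with little overlap. The key property, Lemma 9, is that an answer computed inside a subsequence is correct for the whole array as soon as it contains one position outside the overlap.

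### 3.2 Witness graphs

Let $f$ be mergeable. The *witness graph* $G_f(A)$ has the positions of $A$ as vertices. Positions $p<q$ are adjacent if
$$p\in W[p,q-1]\quad\text{and}\quad q\in W[p+1,q],$$
or equivalently, if $q\le\mathsf{next}(p)$ and $\mathsf{prev}(q)\le p$.

The *curve* of $x$ is the polygonal path from $(\mathsf{prev}(x),x)$ through $(x,x)$ to $(x,\mathsf{next}(x))$. The curves of $p<q$ can meet only at $(p,q)$, and they do so exactly when $p$ and $q$ are adjacent. Intersection graphs of such curves are known as max point-tolerance graphs [6]. For $f_k$ we obtain the semi-bar $(k-1)$-visibility graphs of [12].

**Lemma 9.** *The following hold in $G_f(A)$.*

1. *Consecutive positions are adjacent, and every set $W[i,j]$ is a clique.*
2. *Each of $\mathsf{next}(x)$ and $\mathsf{prev}(x)$, if it is a position of $A$, is adjacent to $x$.*
3. *Let $P$ contain $x$ and all its neighbors. If $x\in W(P\cap[i,j])$, then $f(P\cap[i,j])=f[i,j]$.*

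*Proof.* Part 1 follows from $W[x,x]=\{x\}$ and (M1).

Suppose that an interval $I$ is extended by one position $y$ to an interval $I'$, and that $x\in W(I)$ but $x\notin W(I')$. Then $y\in W(I')$, since otherwise (M2) would give $W(I)=W(I')$. Applying (M1) to $x\in W(I)$ and to $y\in W(I')$ shows that $x$ and $y$ are adjacent. This proves part 2.

For part 3, suppose that $x\notin W[i,j]$. Grow $[x,x]$ to $[i,j]$ one position at a time. Some step has $I$, $I'$ and $y$ as above. By (M1), $W(I')\subseteq W(I)\cup\{y\}$. The latter set lies in $P$, because $W(I)$ is a clique containing $x$ and $y$ is adjacent to $x$. By (M2), $W(P\cap I')=W(I')$, which does not contain $x$. By (M1), $x\notin W(P\cap[i,j])$, a contradiction.

Hence $x\in W[i,j]$. The clique $W[i,j]$ therefore lies in $P$, and (M2) gives the claim. ∎

Call a graph *$d$-sparse* if every subgraph with $s$ vertices has at most $ds$ edges.

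**Lemma 10.** *If $f$ is sparse and mergeable, then all graphs $G_f(A)$ are $d$-sparse for a constant $d$. For every $k$, all graphs $G_{f_k}(A)$ are $2k$-sparse.*

*Proof.* Suppose that $G_f(A)$ contains $K_{t,t}$ on a set $S$ of $2t$ positions, and let $X=A|S$. By (M1), these $t^2$ edges are also edges of $G_f(X)$.

At most $4t$ edges $p<q$ of $G_f(X)$ satisfy $q=\mathsf{next}(p)$ or $p=\mathsf{prev}(q)$ in $X$. For every other edge, both $p$ and $q$ belong to $W[p,q]$, so the answer $f[p,q]$ determines the edge. Thus $X$ has length $2t$ and at least $t^2-4t$ distinct answers. This is impossible for a sufficiently large constant $t$. The first claim follows by applying Lemma 7 to the induced subgraphs of $G_f(A)$.

For $f_k$, charge each edge to its endpoint $x$ of smaller value. The other endpoint is one of the $k$ nearest larger values on one side of $x$. So $x$ is charged at most $2k$ times. ∎

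**Lemma 11.** *Let $a=\min W[i,j]$ and $b=\max W[i,j]$. Then $f[i,j]=f[a,b]$. Moreover, $a$ is the smallest $x\in[i,j]$ with $\mathsf{next}(x)>j$, and $b$ is the largest $x\in[i,j]$ with $\mathsf{prev}(x)<i$.*

*Proof.* The first claim is (M2). For $i\le x\le a$, (M2) gives $W[x,j]=W[i,j]$, and this set contains $x$ iff $x=a$. The argument for $b$ is symmetric. ∎

In Lemma 11, either $a=b$ or $ab$ is an edge. In particular, $f_k$ has at most $(2k+1)n$ distinct answers.

For any sparse mergeable query on an array of length $s$, all answers are determined by the thresholds and the $O(s)$ answers at single positions and edges. For the families of Theorem 2, this gives
$$\log N_s=O(s\log s). \tag{2}$$

### 3.3 Dividing an array

Let $F=\{f,g\}$ consist of mergeable queries, possibly equal. Let $A$ have length $m$, and suppose that $G=G_f(A)\cup G_g(A)$ is $d$-sparse, with $d\ge1$. In this subsection $d$ need not be constant, and all hidden constants are absolute.

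**Lemma 12.** *Every set $V$ of $s$ positions has a partition into $X$, $Y$, $Z$ such that $|X|,|Y|\le2s/3$, $|Z|=O(\sqrt{ds})$, and no edge of $G$ joins $X$ and $Y$.*

*Proof.* Reflect the curves of $g$ in the diagonal. The *figure* of $x$ is the union of its two curves. It consists of four axis-parallel segments starting at $(x,x)$. The figures of $p$ and $q$ can meet only at $(p,q)$ and $(q,p)$, and they meet iff $pq$ is an edge of $G$. No point lies on three figures.

Form a plane graph from the figures of $V$. Its vertices are the points $(x,x)$, with weight 1, and the at most $2ds$ meeting points, with weight 0. Its edges join consecutive vertices along the segments.

Apply Lemma 6, and let $Z$ consist of the positions whose figures contain a separator vertex. Then $|Z|=O(\sqrt{ds})$. The vertices of any other figure form a connected subgraph that avoids the separator, so they lie on one side. The two sides define $X$ and $Y$. ∎

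We now apply the recursion used for $r$-divisions of planar graphs [15].

**Lemma 13.** *There is a constant $C_0$ with the following property. Let $C_0d\le r<m$ and $\varepsilon=\sqrt{d/r}$. Then $[1,m]$ can be covered by sets, called pieces, such that*

1. *every piece has between $r/3$ and $r$ positions;*
2. *every clique of $G$ lies in a piece;*
3. *the total size of the pieces is $m+O(\varepsilon m)$.*

*Proof.* Write the bound of Lemma 12 as $|Z|\le C\sqrt{ds}$, and put $C_0=(12C)^2$. Starting with $[1,m]$, replace any set of size $s>r$ by $X\cup Z$ and $Y\cup Z$. Every clique of the old set lies in one of the new sets. Both have size between $s/3$ and $3s/4$, and their sizes sum to at most $(1+C\sqrt{d/s})s$. This gives parts 1 and 2.

Give $[1,m]$ weight $m$, and divide the weight of each set between its two children in proportion to their sizes. Passing from a set of size $s$ to a child multiplies the ratio of size to weight by at most $1+C\sqrt{d/s}$.

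The ancestors of a piece have sizes exceeding $r,\frac43r,(\frac43)^2r,\dots$. Its ratio is therefore at most
$$\prod_{t\ge0}\bigl(1+C\varepsilon(3/4)^{t/2}\bigr)=1+O(\varepsilon).$$
The weights of the pieces sum to $m$, which proves part 3. ∎

We call this cover an *$r$-division* of $A$. Its *boundary* $R$ consists of $1$, $m$ and all positions that lie in more than one piece. The other positions are *interior*. Part 3 and $\varepsilon m\ge1$ give
$$\sum_P|P\cap R|=O(\varepsilon m). \tag{3}$$

An interior position lies in a unique piece, which contains all its neighbors by part 2. Consecutive positions are adjacent, so every maximal interval of a piece starts at a boundary position. By (3), the pieces consist of $O(\varepsilon m)$ intervals in total.

**Proposition 14.** *For each $f\in F$, the following hold.*

1. *If $P$ is a piece and $W(P\cap[i,j])$ contains an interior position, then $f[i,j]=f(P\cap[i,j])$.*
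2. *If $W[i,j]$ contains an interior position of a piece $P$, then $f[i,j]=f(P\cap[i,j])$. If it contains no interior position, then $f[i,j]=f(R\cap[i,j])$.*
3. *An interior position of a piece $P$ has the same thresholds in $A|P$ as in $A$, after translating positions and default values.*

*Proof.* Part 1 is Lemma 9(3). Part 2 follows from (M2), since $W[i,j]$ lies in $P$ or in $R$, respectively.

For part 3, let $x$ be the position. By (M1) and part 1, $x\in W[x,j]$ iff $x\in W(P\cap[x,j])$. By Lemma 9(2), $\mathsf{next}(x)$ lies in $P$ unless it has its default value. So $\mathsf{next}(x)$ is the same in both arrays, and symmetrically so is $\mathsf{prev}(x)$. ∎

### 3.4 Lower bounds for mergeable queries

**Proof of Theorem 2.** By Lemma 10, $d$ is constant. Let $C_0d\le r<m\le r^2$, and take an $r$-division of an array $A$ of length $m$. By Proposition 14, the class of $A$ is determined by

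- the intervals forming each piece, which take $O(\varepsilon m\log m)$ bits and determine $R$;
- the class of $A|R$, which takes $O(\varepsilon m\log m)$ bits by (2);
- the classes of the arrays $A|P$, which take $c_r(m+O(\varepsilon m))+O(\varepsilon m)$ bits.

Since $c_r=O(\log r)$ by (2), we obtain $c_{r^2}\le c_r+O(\log r/\sqrt r)$. Summing over $r,r^2,r^4,\dots$ shows that $c=\sup_rc_r$ is finite and that $c\le c_r+O(\log r/\sqrt r)$. By definition, $\log N_n\le cn$.

Let $s\le r$ attain $c_r$. By (1),
$$\log N_n\ge\lfloor n/s\rfloor\log N_s\ge(n-r)c_r.$$
Taking $r=\lceil n^{2/3}\rceil$ completes the proof. ∎

## 4 Upper bounds

In this section, $n$ is the length of the input and is assumed to be sufficiently large. The letter $m\le n$ denotes the length of an array being divided. Lookup tables are stored once and occupy $O(n^{2/3})$ bits in total.

### 4.1 Main ideas and key lemmas

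We divide the input into *mini pieces*. We then regard each mini piece as an array with its own witness graph, and divide it into *micro pieces*. Almost all the space goes to the micro pieces.

This two-level scheme follows the representation of separable graphs by Blelloch and Farzan [3]. Their result does not apply directly, for two reasons. They may rename vertices, whereas we must preserve positions. Also, the ends of a query range may be far from its answer in the witness graph.

The first lemma preserves positions, using the fact that the pieces consist of few intervals. The second handles the boundary, where we can afford many bits per position.

**Lemma 15.** *Let $[1,m]$ be covered by nonempty sets, each of size at most $r$, with total size $O(m)$. Suppose they consist of at most $\mu$ intervals in total, where $\mu\ge m/\lceil\log n\rceil^3$. With $O(\mu\log^2m)$ bits we can find*

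- (a) *a set containing a given $x$, and the rank of $x$ in it, in $O(1)$ time;*
- (b) *the element of a given rank in a given set, in $O(1)$ time;*
- (c) *$|P\cap[1,x]|$ for a given set $P$ and any $x$, in $O(1+\log r/\log\log n)$ time.*

*The same space suffices for constant-time rank and select on any one subset of $[1,m]$ of size at most $\mu$.*

**Lemma 16.** *A fixed sparse mergeable query can be supported in constant time on an array of length $s\le n$ with $O(s\log^2s)$ bits.*

When $k$ is large, micro pieces are too long for table lookup. We then store them as permutations, using the next two lemmas.

**Lemma 17.** *Permutations of length at most $r\le n$ and total length $M=O(n)$ can be stored in*
$$M\log r+O\bigl(M(1+\log r/\log\log n)\bigr)+\log^{O(1)}n$$
*bits with the following property. Given the offset of a permutation in their concatenation, selection of any rank in any of its ranges takes $O(1+\log r/\log\log n)$ time.*

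**Lemma 18.** *A permutation of length $s\le n$ can be stored in $s\log s+O(s(\log\log s)^2)$ bits so that $\mathsf{Top}(i,j,q)$ takes $O(q+\log s)$ time for every $q$.*

Lemmas 15–18 are proved in Appendix A. It remains to find the piece that holds an answer. By Proposition 14, a short list of possibilities is enough. All our divisions have $\varepsilon\ge\lceil\log n\rceil^{-3}$, so Lemma 15 applies to them with $\mu=\Theta(\varepsilon m)$.

**Lemma 19.** *For such a division and $f\in F$, $O(\varepsilon m\log^2m)$ bits suffice to find, in constant time, at most four pieces that together contain all interior positions of $W[i,j]$. The hidden constants do not depend on $f$.*

*Proof.* Store Lemma 15 for the pieces and for $R=\{b_1<b_2<\cdots\}$. As in a sparse table [2], store for each $t$ and $\ell\ge0$ the name of a piece containing the clique $W[b_t,b_{t+2^\ell}]$.

A run of consecutive interior positions lies in one piece. If $[i,j]$ misses $R$, return the piece of $i$. Otherwise let $b_u$ and $b_v$ be the first and last boundary positions in $[i,j]$. The positions of $[i,b_u-1]$, if any, lie in the piece of $i$, and those of $[b_v+1,j]$ lie in the piece of $j$.

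If $u<v$, then $[b_u,b_v]$ is the union of two stored ranges. By (M1), a position of $W[i,j]$ in either range lies in the piece stored for that range. ∎

We call these pieces the *candidates* for $[i,j]$. Lemma 15(c) converts $P\cap[i,j]$ into a range of $A|P$, and Lemma 15(b) converts an answer back. Rank and select on $R$ do the same for $A|R$, and also test whether a position is interior.

### 4.2 Encodings for mergeable queries

**Proof of Theorem 3.** We first describe one level. For a division of an array of length $m$, store Lemma 19, Lemma 16 for $A|R$, and the thresholds of all boundary positions. Also store a pointer to the representation of each piece, relative to the start of the representation of the array. This takes $O(\varepsilon m\log^2m)$ bits.

To answer $f[i,j]$, compute $f(P\cap[i,j])$ for every candidate $P$ that meets $[i,j]$. If one of the answers contains an interior position, return it. This is correct by Proposition 14(1).

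Otherwise, Lemma 19 and Proposition 14(2) show that $W[i,j]$ contains no interior position, and we return $f(R\cap[i,j])$. A threshold query is either stored or passed to one piece, by Proposition 14(3).

Apply this to the input with $r_1=d\lceil\log n\rceil^6$, and to every mini piece with $r_2=\lfloor\gamma\log n/\log\log n\rfloor$, where $\gamma>0$ is a small constant. The corresponding values of $\varepsilon$ are
$$\varepsilon_1=\lceil\log n\rceil^{-3},\qquad \varepsilon_2=\Theta\bigl(\sqrt{\log\log n/\log n}\bigr).$$
The two levels take $O(n/\log n)$ and $O(\varepsilon_2n(\log\log n)^2)$ bits. Since $r_1$ and $r_2$ are polylogarithmic, a query reduces in constant time to $O(1)$ queries on micro pieces.

A micro piece of length $s$ is stored as its length and the index of its class. The index takes $\lceil\log N_s\rceil$ bits. One table lists all answers and thresholds for every class of every length up to $r_2$. By (2), it has $O(n^{2/3})$ bits if $\gamma$ is small enough.

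Finally, we bound the size of the indices. The micro pieces have total length $n+O(\varepsilon_2n)$. Take them one by one as long as their total length is at most $n$. By (1), the terms $\log N_s$ of the pieces taken sum to at most $\log N_n$. The remaining pieces have total length $O(\varepsilon_2n)$ and cost $O(\log\log n)$ bits per position by (2). Lengths and rounding cost $O((n/r_2)\log r_2)$ bits. The total is $\log N_n+O(\varepsilon_2n(\log\log n)^2)$ bits. ∎

### 4.3 Encodings for selection and top-k

**Proof of Theorem 1.** We use divisions for $F=\{f_k\}$, with $d=2k$. For $q\le k$, each answer of $f_q$ is a prefix of the corresponding answer of $f_k$. Hence $G_{f_q}(A)$ is a subgraph of $G_{f_k}(A)$. Proposition 14 and Lemma 19 therefore hold for $f_q$ with the same division and the same candidates.

**Selection at one level.** We have no time to search a list of $q$ positions for an interior one. Instead, we store for each boundary position the rank of its value within $A|R$, and proceed as follows.

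1. Let $S$ range over $R$ and the candidates. If $|S\cap[i,j]|\ge q$, select the position $z_S$ of the $q$-th largest value in $S\cap[i,j]$.
2. If some $z_S$ is interior, return it.
3. Otherwise return the $z_S$ of largest value, using the stored ranks.

Step 2 is correct by Proposition 14(1) for $f_q$. For step 3, no $z_S$ has a larger value than the true answer, because $S\cap[i,j]\subseteq[i,j]$. By Lemma 19 and Proposition 14(2), some $z_S$ is the true answer.

Thus $O(\varepsilon m\log^2m)$ bits and $O(1+\log r/\log\log n)$ time reduce a selection query to at most five, on pieces and on $R$. The space bound has no further factor of $k$.

**The first level.** Use $r_1=2k\lceil\log n\rceil^6$, so that $|R|=O(n/\log^3n)$. Replace the values of $A|R$ by their ranks, and pad this array to length $\Theta(n/\log^3n)$. On it we store two structures with a linear number of words: that of [8], which selects in $O(1+\log q/\log\log n)$ time, and that of [4], which reports the $q$ largest values in sorted order in $O(q)$ time. This level takes $O(n/\log n)$ bits.

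Here and below, an array whose length is already at most the prescribed $r$ is passed undivided to the next level.

**The case $k\le\sqrt{\log n}$.** Divide the mini pieces with $r_2=\lfloor\log n/(4\log\log n)\rfloor$. Then
$$\varepsilon_2=O\bigl(\sqrt{\log\log n}/\log^{1/4}n\bigr).$$
Store the boundary subsequences of all mini pieces, reduced to permutations, by Lemma 17. The second level takes $O(\varepsilon_2n(\log\log n)^2)=o(n)$ bits.

Store each micro piece by its length and class. There are at most $r_2!\le n^{1/4}$ classes of each length, so one table answers all selection queries on micro pieces. By Lemma 8, the micro pieces take
$$h_k(n+O(\varepsilon_2n))+o(n)=h_kn+o(n)$$
bits. Every step takes constant time, and $\mathsf{Top}(i,j,q)$ is answered by $q$ selections.

**Selection for $k>\sqrt{\log n}$.** Now $\log r_1=O(\log k)$. Divide the mini pieces with $r_2=2k\lceil\log k\rceil^6$, so that $\varepsilon_2=\lceil\log k\rceil^{-3}$. Store their boundary subsequences by Lemma 17. The second level takes $O(\varepsilon_2n\log^2k)=o(n)$ bits.

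Store all micro pieces, reduced to permutations, in a second instance of Lemma 17. Each mini piece keeps one offset into this instance, and its micro pieces keep relative offsets of $O(\log r_1)$ bits. The total length is $n+O(\varepsilon_2n)$, and $\log r_2=\log k+O(\log\log k)$. The space is therefore
$$n\log k+O\!\left(n\log\log k+\frac{n\log k}{\log\log n}\right)=(1+o(1))h_kn .$$
A query takes $O(1)$ steps, each of $O(1+\log k/\log\log n)$ time. This proves part 1.

**Reporting for $k>\sqrt{\log n}$.** Use the same divisions, with Lemma 18 in place of Lemma 17. The space is $n\log k+O(n(\log\log k)^2)$ bits. Run the query algorithm of Section 4.2 for $f_q$. Each reported position is translated and tested in constant time, so a query takes $O(q+\log k)$ time.

This is $O(q)$ when $q\ge\log k$. For smaller $q$, add the encoding of part 1 with parameter $\lceil\log k\rceil$. It takes $O(n\log\log k)$ bits and selects in constant time. This proves part 2. ∎

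### 4.4 Encodings for Baxter permutations

A permutation $\pi$ is *Baxter* if there are no positions $a<b<b+1<e$ with
$$\pi(b+1)<\pi(a)<\pi(e)<\pi(b)\qquad\text{or}\qquad\pi(b)<\pi(e)<\pi(a)<\pi(b+1).$$
This property is preserved by reversal. We show that the pieces for range minimum and maximum also consist of few intervals of *values*.

**Proposition 20.** *Let $\pi$ be Baxter, and write $p_v=\pi^{-1}(v)$.*

1. *Reading $\pi$ from $p_v$ to $p_{v+1}$, all values at most $v$ come before all values greater than $v$.*
2. *Let $s_v$ be the last position of the first kind in this reading, and $t_v$ the first of the second kind. The pairs $\{s_v,t_v\}$ are distinct for distinct $v$.*

*Proof.* By reversal, assume $p_v<p_{v+1}$. If part 1 fails, there are consecutive positions $b,b+1$ strictly between them with $\pi(b)>v+1$ and $\pi(b+1)<v$. This is the first forbidden configuration.

Suppose that $v<v'$ have the same pair. Since $\pi(s_v)<\pi(t_v)$ and $\pi(s_{v'})<\pi(t_{v'})$, we have $s_v=s_{v'}=b$ and $t_v=t_{v'}=b+1$ for some $b$. Thus $p_{v'}\le b<p_{v+1}$, so $v'\ne v+1$. It follows that
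$$\pi(b)<v+1<v'<\pi(b+1).$$
The positions $p_{v'},b,b+1,p_{v+1}$ form the second forbidden configuration. ∎

**Proof of Theorem 4.** Build the two levels of Section 4.2 for range minimum and maximum on $\pi$.

**Translating values.** The position $t_v$ holds the nearest larger value on one side of $p_v$, and $s_v$ holds the nearest smaller value on one side of $p_{v+1}$. By Lemma 9, the sequence $p_v,t_v,s_v,p_{v+1}$ is a walk in the witness graph. The same is true in any subsequence that contains these four positions.

Call $v<n$ *good* if all four positions are interior at the first level. They then lie in one mini piece. Call $v$ *very good* if they are also interior in the division of that mini piece. They then lie in one micro piece.

By Proposition 20(2), each position belongs to the walks of at most four values. Count each value once for every piece in which it occurs. By (3), the mini pieces contain $O(\varepsilon_1n)$ values that are not good, and the micro pieces contain $O(\varepsilon_2n)$ values that are not very good.

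A maximal interval of values of a mini piece cannot end at a good value. So the value sets of the mini pieces consist of $O(\varepsilon_1n)$ intervals. Likewise, the value sets of the micro pieces, written as ranks within their mini pieces, consist of $O(\varepsilon_2n)$ intervals in total. We store Lemma 15 for the value sets at both levels, using $o(n)$ bits.

**Encoding a micro piece.** Let $\sigma$ be a micro piece, reduced to a permutation of length $s$. Call a rank $u$ of $\sigma$ *exceptional* if it does not come from a very good value, and let $e$ be the number of exceptional ranks. Proposition 20(1) holds in $\sigma$ at every other rank. We store

- the shape of the minimum Cartesian tree of $\sigma$, in $2s$ bits;
- for each $u<s$, one bit telling whether $u+1$ lies to the left or to the right of $u$;
- $s$, $e$, and each exceptional rank $u$, with the position of $u+1$ if $u<s$.

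This takes $3s+O((e+1)\log s)$ bits. The codes of all micro pieces take $3n+o(n)$ bits.

The code determines $\sigma$, by a variant of the traversal in [7]. Rank 1 is at the root of the Cartesian tree. Suppose that the positions of $1,\dots,u$ are marked. If $u$ is exceptional, the position of $u+1$ is stored. Otherwise, move from $u$ in the stored direction to the first maximal run of unmarked positions. By Proposition 20(1), this run contains $u+1$. That rank is the minimum of the run, so the Cartesian tree locates it.

**Queries.** A code has $O(r_2\log r_2)$ bits, which is at most $\frac12\log n$ for small $\gamma$. One table therefore gives $\sigma$, $\sigma^{-1}$ and all answers and thresholds on $\sigma$.

To compute $\pi(i)$, translate the position $i$ down both levels by Lemma 15(a), apply $\sigma$, and translate the resulting rank up by Lemma 15(b) for the value sets. Exchanging positions and values gives $\pi^{-1}$. The remaining queries are answered as in Section 4.2. ∎

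## 5 Conclusions

Range selection and top-$k$ queries have succinct encodings with optimal query time. For one or two sparse mergeable queries, constant query time costs only $o(n)$ bits beyond the ITLB, whether or not the ITLB is known.

Three questions remain.

1. The restriction to two queries is used only in Lemma 12, where each query occupies a half-plane. Does Theorem 3 hold for three?
2. For superpolylogarithmic $k$, can a succinct encoding select in $O(1+\log q/\log\log n)$ time, and can a single one support both $\mathsf{Sel}$ and $\mathsf{Top}$ optimally?
3. Does the constant for the $k$ largest and $\ell$ smallest values have a closed form, as the constants of [21] do?

## A Omitted Proofs in Section 4

### A.1 Proof of Lemma 15

We first observe that $s$ keys of $O(\log m)$ bits can be stored in $O(s\log^2m)$ bits, so that the predecessor of a query and its rank are found in $O(1+\log s/\log\log n)$ time. If $\log m\ge\sqrt{\log n}$, use a fusion tree [17], which takes $O(\log n)=O(\log^2m)$ bits per key. Otherwise use a B-tree of degree $\Theta(\sqrt{\log n})$ whose nodes pack their keys into at most $\frac12\log n$ bits and are searched by table lookup.

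For $O(\mu)$ keys in a universe of size $O(m)$, the time can be made constant. Cut the universe into $O(\mu)$ buckets of length $\lceil\log n\rceil^3$. For each bucket, store the number of earlier keys and a pointer to the above structure for its own keys. Also store all keys in a sorted array. This takes $O(\mu\log^2m)$ bits and proves the last claim of the lemma.

For (a), cut $[1,m]$ at the ends of all the intervals. For each of the $O(\mu)$ resulting segments, store a set containing it and the rank of its first element in that set. One constant-time predecessor search finds the segment of $x$.

For (b), concatenate the sets, each in increasing order. Store the offset of each set, and the offset and first element of each interval. One constant-time predecessor search among the interval offsets gives the answer.

For (c), store for each set a predecessor structure on the starts of its at most $r$ intervals. With each interval, store its length and the number of elements of the set before it. ∎

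### A.2 Proof of Lemma 16

Store all thresholds, and store $W[i,j]$ for every range whose length is a power of two. Since the witness graph is $d$-sparse, repeatedly removing a vertex of degree at most $2d$ orients its edges with out-degree at most $2d$. Each position $x$ stores $f[x,x]$ and its outgoing edges, together with the answer for the range spanned by each edge. The space is $O(s\log^2s)$ bits.

A query range is the union of two stored ranges. By (M1), their stored sets give at most $2k$ positions of $[i,j]$ that include $W[i,j]$. Lemma 11 identifies $a=\min W[i,j]$ and $b=\max W[i,j]$ among them from their thresholds. The answer is $f[a,b]$, which is stored at $a$ or at $b$. ∎

### A.3 Proof of Lemma 17

We adapt the approximate counting method of Brodal, Gfeller, Jørgensen and Sanders [5], using a wavelet matrix layout [10]. Put
$$\beta=\lfloor\tfrac18\log\log n\rfloor,\qquad \Delta=2^\beta,\qquad b=\lceil\log^{1/2}n\rceil,\qquad g=\lceil\log^{1/4}n\rceil.$$
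Note that $\Delta g=o(b)$.

**Levels.** Concatenate the permutations and write each value, minus one, with $\lceil\log r\rceil$ bits. Split these bits into digits of $\beta$ bits, the last possibly shorter. The first level stores the first digit of each element. Stably sort the elements by that digit, let the second level store their second digits, and continue in this way. There are $O(1+\log r/\log\log n)$ levels, whose digits take $M\lceil\log r\rceil$ bits. We add $O(M)+\log^{O(1)}n$ bits per level.

Fix a level, and let $K_c(x)$ be the number of digits at most $c$ among its first $x$ digits. Store all values $K_c(x)$ at multiples of $b^4$, and their offsets from these samples at multiples of $b$. A table lookup on one block of $b$ digits then gives any $K_c(x)$ in constant time.

To find the $t$-th occurrence of a digit $c$, write the number of its occurrences in each block in unary, as in [19]. Over all $c$, these strings have $M+\Delta\lceil M/b\rceil$ bits. Constant-time select on bit strings, which needs linear space [9], finds the block. The counts and a table lookup find the occurrence within it.

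The elements of a range that have digit $c$ form a range at the next level. We compute it in constant time from $K_c$ and $K_{c-1}$, where $K_{-1}=0$. Conversely, finding an occurrence of a digit maps a position back to the previous level.

**Choosing a digit.** Selecting by largest or by smallest rank is equivalent. Suppose we seek the $q$-th smallest element of the current range $(x,y]$, of length $L$. Put $M_c=K_c(y)-K_c(x)$. We need the smallest digit $c^*$ with $M_{c^*}\ge q$, after which we continue at the next level with rank $q-M_{c^*-1}$. Any proposed digit can be tested in constant time.

For each $\ell\ge0$ and each multiple $z$ of $2^\ell b$, store the vector
$$\bigl(\lfloor K_c(z)/2^\ell\rfloor\bmod2^g\bigr)_{0\le c<\Delta}.$$
The vectors at $z=0$ are zero, and the others take $O(\Delta gM/b)=o(M)$ bits.

Choose the smallest $\ell\ge0$ with $L\le2^{\ell+g-1}$. Round $x$ and $y$ down to multiples $x'$ and $y'$ of $2^\ell b$, and put
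$$D_c=\lfloor K_c(y')/2^\ell\rfloor-\lfloor K_c(x')/2^\ell\rfloor .$$
Since $0\le D_c\le2^{g-1}+b+1<2^g$, the two stored vectors determine every $D_c$. Moreover,
$$|2^\ell D_c-M_c|\le E,\qquad\text{where } E=2^\ell(b+1).$$

If $\ell=0$, the two vectors and the digits in $(x',x]$ and $(y',y]$ determine all $M_c$ exactly. Together with $q$ they take $o(\log n)$ bits, so one table lookup gives $c^*$.

If $\ell>0$, let $c'$ be the smallest digit with $2^\ell D_{c'}\ge q-E$. Let $c''$ be the smallest digit with $2^\ell D_{c''}\ge q+E$, or $\Delta-1$ if there is none. Then $c'\le c^*\le c''$. Both digits depend only on the two vectors and $\lceil q/2^\ell\rceil$, so a table gives them. Test both. If neither is $c^*$, find $c^*$ by binary search in $O(\log\log n)$ time.

When a binary search is needed, $c'<c^*<c''$. Hence $M_{c^*-1}\ge M_{c'}\ge q-2E$ and $M_{c^*}<q+2E$. Since $L>2^{\ell+g-2}$, the next range has length less than $4E\le L/2^{g/2}$.

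Range lengths never increase and start at no more than $r$. So a query performs at most $2\log r/g$ binary searches, which take $O(\log r/\log\log n)$ time in total.

The query range lies within one permutation, so a single element remains after the last level. We trace its position back through the levels, in constant time per level. ∎

### A.4 Proof of Lemma 18

Store the permutation explicitly, together with an $O(s)$-bit constant-time range maximum structure [13]. Repeatedly splitting $[i,j]$ at its maximum defines a binary heap whose children can be computed in constant time. Frederickson's heap selection algorithm [16] finds its $q$ largest elements, unsorted, in $O(q)$ time. It remains to sort them. We use a doubly exponential sequence of scales, as is common in sorted range reporting (see [4]).

Let $\kappa$ range over $\lceil\log^2s\rceil^{2^t}$ for $t=0,1,\dots$, up to the first value that is at least $s$. For each of these $O(\log\log s)$ values, cut the permutation into blocks of length $\kappa^2$ and store the following.

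- For each block, a monotone minimal perfect hash function on its values [1]. It returns the rank within the block of any value of the block in constant time. It takes $O(\log\log s)$ bits per value and $O(\log s)$ further bits.
- For each run of full blocks whose number is a power of two, the positions of its $\kappa$ largest values in sorted order. These lists take $O((s/\kappa^2)\,\kappa\log^2s)=O(s)$ bits.

The additional space is $O(s(\log\log s)^2)$ bits.

For a query, choose the smallest $\kappa\ge q$, so that $\kappa^2=O((q+\log s)^4)$. The range consists of at most two partial blocks and a possibly empty run of full blocks. The run is the union of two stored runs. Merging their lists and dropping duplicates gives its $q$ largest elements in order, in $O(q)$ time.

For each partial block, take the elements found by heap selection that lie in it. Radix sort them by their ranks within the block, in $O(q+\log s)$ time. The three sorted lists contain the $q$ largest elements of the range. Merging them by value and keeping the first $q$ gives the answer. ∎
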